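\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Bord}{\operatorname{Bord}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\sVect}{\operatorname{sVect}}
\newcommand{\sHilb}{\operatorname{sHilb}}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\sdim}{\operatorname{sdim}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
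\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{th:main}}
\newtheorem*{corB}{Corollary \ref{cor:spinstat}}
\newtheorem*{thmC}{Theorem \ref{th:example}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{The spin-statistics theorem for topological quantum field theories without unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove a spin-statistics theorem for topological quantum field theories (TQFTs) that are not assumed to be unitary.
The only hypothesis is that the algebra of local operators is semisimple, as it is whenever the sphere has a one-dimensional state space.
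In every spacetime dimension $d\neq 1,3$ we compute the discrepancy between the spin flip and fermion parity.
It is trivial unless $d\equiv 1 \bmod 8$, and in those dimensions it is governed by the sign of the partition function of the sphere.
The proof shows that the positivity usually supplied by an inner product is automatic.
We also construct TQFTs showing that the hypothesis cannot be dropped in any dimension.
The case $d=3$ remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

In a relativistic quantum field theory, a rotation by $360^\circ$ acts by $-1$ exactly on the fermionic states.
The standard proofs derive this from the positivity of the inner product, and ghost fields show that some assumption is needed.

For TQFTs, Johnson-Freyd \cite{JF} expressed the connection between spin and statistics as an equivariance condition.
Freed and Hopkins \cite{FH} proved it for reflection-positive invertible theories.
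Stehouwer \cite{Ste} proved it for all unitary TQFTs, as a case of a theorem on dagger functors.
It has since been refined to an equivariance for the stable orthogonal group for unitary invertible theories \cite{KMS}, and it appears for unitary theories that need not be topological in \cite{MW}.
All of these theorems assume unitarity.
We show that, outside dimensions one and three, a single algebraic consequence of unitarity is enough, up to one explicit sign.
We use no dagger structure, no reality condition and no extension to higher codimension.

\subsection*{Local operators in place of unitarity}

Throughout, $d\geq 2$, and a \emph{TQFT} is a symmetric monoidal functor
\[
Z\colon \Bord_d^{\Spin}\to\sVect
\]
to finite-dimensional complex super vector spaces.
The pair of pants makes
\[
R:=Z(S^{d-1})
\]
a supercommutative Frobenius algebra, the \emph{algebra of local operators}.

\begin{definition}
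A TQFT is \emph{simple} if $R$ is one-dimensional.
\end{definition}

If $R$ is semisimple, then $Z$ is a direct sum of simple theories $Z_i$ (Lemma \ref{lem:decomp}).
If $Z$ is unitary, then $R$ is semisimple and all the numbers $Z_i(S^d)$ are positive (Example \ref{ex:unitary}).

\subsection*{Spin and statistics}

Let $Y$ be a closed spin $(d-1)$-manifold.
Its state space carries two commuting involutions: the fermion parity $(-1)^F$, and the map $\theta_Y$ induced by the spin flip of $Y$.
Their product
\[
j_Y:=(-1)^F\circ\theta_Y
\]
is a monoidal natural involution of $Z$.
The theory satisfies the spin-statistics connection, that is, it is $B\Z/2$-equivariant in the sense of \cite{JF,Ste}, exactly when $j=\id$.

\subsection*{Main results}

Our main theorem determines $j$.

\begin{thmA}
Let $Z$ be a simple TQFT of dimension $d\neq 3$.
If $d$ is even, then $j=\id$.
If $d$ is odd, then $Z(S^d)$ is a nonzero real number and $j_Y=\sgn(Z(S^d))^{\chi(Y)}\id$ for all $Y$.
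\end{thmA}

\begin{corB}
Let $Z$ be a TQFT of dimension $d\neq3$ whose algebra of local operators is semisimple.
If $d\not\equiv1\bmod 8$, then $Z$ is $B\Z/2$-equivariant.
If $d\equiv 1\bmod 8$, the same holds provided that $Z_i(S^d)>0$ for every simple summand $Z_i$.
\end{corB}

In these dimensions this contains the spin-statistics theorem of \cite{Ste}.
The sign does occur for $d\equiv1\bmod 8$, in the invertible Kervaire theory (Example \ref{ex:kervaire}).
The hypothesis on $R$ cannot be removed either:

\begin{thmC}
In every dimension there is a TQFT for which $\theta=\id$ and the state space of every nonempty manifold has a nonzero odd part.
\end{thmC}

We do not settle the case $d=3$, where we have no improvement on \cite{Ste}; see Remark \ref{rem:three}.

The proof has two parts.
In Section \ref{sec:lines} we show that for $d\geq4$ the line operators of a simple TQFT form a symmetric fusion category.
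It follows that the algebras formed by parallel handles are algebras of functions on finite sets.
In Section \ref{sec:positivity} we use the symmetric groups of these sets to show, one handle at a time, that the Frobenius algebra of a handlebody has a positive trace.
Cutting $Y$ into two handlebodies then computes $j_Y$.

The closest work without unitarity is of two kinds.
For invertible theories, Theorem \ref{th:main} can be read off from the description of SKK groups in \cite{HSV}.
For non-invertible theories, Reutter \cite{Reu} and Reutter and Schommer-Pries \cite{RSP} showed that in even dimensions semisimplicity can replace unitarity in the study of manifold invariants.
Their notion of semisimplicity involves a product of spheres as well as $S^{d-1}$.
Applying Deligne's theorem to line operators is familiar from the classification of topological orders \cite{LKW,JF2}, where the fusion category is part of the input.
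Here it has to be produced.

\section{Line operators}\label{sec:lines}

\subsection{Local operators}

Manifolds are smooth, and corners are rounded without comment.
Spheres carry the spin structure that bounds a disk.
We write $S^1_{per}$ for the periodic circle, so that $Z(Y\times S^1_{per})=\sdim Z(Y)$.
The following decomposition goes back to Sawin \cite{Saw}; see also \cite{Reu}.

\begin{lemma}\label{lem:decomp}
The spin flip acts trivially on $R$.
If $R$ is semisimple, there are simple TQFTs $Z_1,\dots,Z_r$ such that $Z(Y)=\bigoplus_i Z_i(Y)$ for connected $Y$, compatibly with $j$.
\end{lemma}

\begin{proof}
The group $\Spin(d)$ is connected.
So the spin flip of $S^{d-1}$ is isotopic to the identity, and any two spin embeddings of $D^d$ in a connected spin $d$-manifold are isotopic.
Inserting an element of $R$ in a connected bordism therefore does not depend on the location, and two insertions merge to their product.

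A semisimple supercommutative algebra is a purely even algebra $\C^r$.
Let $e_i$ be its primitive idempotents.
Let $Z_i(M)$ be the value of $Z$ on $M$ with $e_i$ inserted in every component, and let $Z_i(Y)$ be the image of the idempotent $Z_i(Y\times[0,1])$.
These are TQFTs with $Z_i(S^{d-1})=\C e_i$, and $j$ commutes with the insertions.
\end{proof}

From here until the end of the proof of Theorem \ref{th:main}, the theory $Z$ is simple.
We put $c:=Z(S^d)$, which is nonzero because $R=\C$ is Frobenius.
If $N$ is a closed connected spin $d$-manifold, then $N$ minus a disk represents $Z(N)/c\in R$.
So connected sum with $N$ multiplies the value of any bordism by $Z(N)/c$.
Define
\[
\alpha_0:=c,\qquad \alpha_k:=Z(S^k\times S^{d-k})/c\quad(1\leq k\leq d-1).
\]
Then $\alpha_k=\alpha_{d-k}$ for $1\le k\le d-1$.
Also $\alpha_1=1/c$, because $Z(S^1\times S^{d-1})=1$ for both spin structures on the circle.
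At this point we do not know that the other $\alpha_k$ are nonzero.

\subsection{The category of lines}

For the rest of Section \ref{sec:lines} we assume $d\geq4$.

\begin{definition}
An object $X$ of the category $\cP$ is a spin manifold obtained from $\R^{d-1}$ by replacing a disk with a compact manifold $X_0$.
A morphism is a spin bordism that agrees with $\R^{d-1}\times[0,1]$ outside a compact set, up to diffeomorphism.
The tensor product is juxtaposition.
\end{definition}

Ordered configuration spaces of $\R^{d-1}$ are simply connected, so $\cP$ is symmetric monoidal.

A \emph{line} in a spin $d$-manifold is a spin embedding of $D^{d-1}\times\gamma$, where $\gamma$ is an interval or $S^1_{per}$.
To \emph{label} it by $X$ is to replace $D^{d-1}\times\gamma$ with $X_0\times\gamma$.
Since $\Spin(d-1)$ is simply connected, an oriented embedded curve is the core of a line, which is unique up to isotopy.
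This also holds relative to prescribed ends.
Since $d\geq4$, lines with homotopic cores are isotopic.
Cups and caps labelled by $X$ provide a dual $X^\vee$, so $\cP$ is rigid.

Let $\widehat X$ be the one-point compactification of $X$, and put $\Gamma(X):=Z(\widehat X)$.
The $d$-dimensional pair of pants, with one labelled line from each leg to the waist, makes $\Gamma\colon\cP\to\sVect$ lax symmetric monoidal, and $\Gamma(1)=\C$.
Hence the spaces
\[
\sHom(X,X'):=\Gamma(X^\vee\otimes X')
\]
are the morphism spaces of a rigid symmetric monoidal category enriched in $\sVect$.
Geometrically, such a morphism is a \emph{coupon}: a state inserted at a small hole where the label of a line changes from $X$ to $X'$.

\begin{definition}
The \emph{category of lines} $\cS$ is the additive and idempotent completion of the category with the objects of $\cP$ and the even parts of the spaces $\sHom(X,X')$ as morphisms.
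\end{definition}

It is a rigid symmetric monoidal $\C$-linear category with $\End(1)=\C$ and finite-dimensional morphism spaces, and it receives a symmetric monoidal functor from $\cP$.
We use three consequences of the gluing law.

\begin{enumerate}
\item[(L1)] The value of a bordism containing lines and coupons is multilinear in the coupons and invariant under isotopy.
The part inside a ball can be replaced by the morphism that it defines.
In particular, let $Y$ be closed with a chosen disk.
Then the functor $X\mapsto Z(Y\#\widehat X)$ kills every linear combination of morphisms of $\cP$ that vanishes in $\cS$.
\item[(L2)] The pairing $(f,g)\mapsto\tr(gf)$ between $\sHom(X,X')$ and $\sHom(X',X)$ is perfect.
Indeed, $c\cdot\tr(gf)$ is computed by $S^d$ with two holes joined by a line labelled $X^\vee\otimes X'$.
This bordism is a cylinder on $\widehat{X^\vee\otimes X'}$.
\item[(L3)] If an even $g\in\End(X)$ is closed up along the first factor of $S^1_{per}\times S^{d-1}$, the value is $\str\Gamma(g)$.
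\end{enumerate}

\subsection{Semisimplicity}

Write $S^1_{per}\times S^{d-1}=M_-\cup M_+$, where $M_\pm$ is the product of the circle with a hemisphere.

\begin{proposition}\label{prop:nilp}
Let $X\in\cP$, and let $f$ be a nilpotent endomorphism of $X$ in $\cS$. Then $\tr f=0$.
\end{proposition}

\begin{proof}
For $r\in\Z$, let $m_r$ be the value of $S^1_{per}\times S^{d-1}$ containing one closed line of degree $r$, labelled by $X$ and carrying a single coupon $f$.
This number is well defined, because homotopic lines are isotopic.
A line of degree zero lies in a ball, so
\[
m_0=Z(S^1_{per}\times S^{d-1})\tr f=\tr f.
\]

For $r\geq1$ we may take the line to be a closed braid.
By (L3), $m_r=\str\Gamma(g_r)$, where $g_r\in\End(X^{\otimes r})$ is $f\otimes\id\otimes\dots\otimes\id$ followed by the cyclic permutation.
Since $g_r^r=f^{\otimes r}$ is nilpotent, $m_r=0$ for all $r\geq1$.

Now fix two framed points on $M_-\cap M_+$ and a short arc between them.
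Join the points by a line in $M_+$ that winds $b$ times relative to this arc.
Join them in the other direction by a line in $M_-$ that winds $a$ times and carries the coupon.
These two pieces define a vector $v_b$ and a covector $\varphi_a$ for the state space of
\[
(S^1_{per}\times S^{d-2})\#\widehat X\#\widehat{X^\vee}.
\]
This space is finite-dimensional and independent of $a$ and $b$.
We have $m_{a+b}=\varphi_a(v_b)$, so the matrix $(m_{a+b})_{a,b\in\Z}$ has finite rank.

If some $m_r$ is nonzero, there is a largest such index $r_0$.
The submatrices $(m_{r_0+i-l})_{0\leq i,l<n}$ are then triangular with nonzero diagonal, for every $n$.
This contradicts finite rank. Hence $m_0=0$.
\end{proof}

Passing from traces of nilpotents to semisimplicity is an argument of Jannsen \cite{Jan}.
For its use in topological theories, together with Hankel matrices, compare \cite{KOK}.

\begin{theorem}\label{th:fusion}
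The category $\cS$ is a symmetric fusion category.
\end{theorem}

\begin{proof}
By the Krull--Schmidt theorem, every indecomposable object $x$ is a summand of some $X\in\cP$, and $\End(x)$ is local.
The trace vanishes on the radical of $\End(x)$ by Proposition \ref{prop:nilp}.
So the radical is zero by (L2).
Thus $\End(x)=\C$ and $\dim x\neq0$.

Let $\phi\colon x\to y$ be a nonzero homogeneous morphism between indecomposables, of either parity.
By (L2) there is a $\psi\colon y\to x$ of the same parity with $\psi\phi=\id_x$.
Then $\phi\psi$ is a nonzero idempotent, so it equals $\id_y$.
Taking $\phi$ even shows that $\cS$ is semisimple.
If $\phi$ is odd, we get
\[
\dim x=\tr(\psi\phi)=-\tr(\phi\psi)=-\dim y.
\]

Place a closed line of degree one labelled $x^\vee$ in $M_-$, and one labelled $y$ in $M_+$.
Here a summand is represented by its idempotent as a coupon.
By (L3) the value is $\sdim\sHom(x,y)$.
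So the matrix of these numbers has rank at most $n:=\dim Z(S^1_{per}\times S^{d-2})$.
Choose a decomposition $\C^\times=\Pi\sqcup(-\Pi)$.
There are no odd morphisms between simple objects with dimensions in $\Pi$, so on their isomorphism classes the matrix is the identity.
The same holds for $-\Pi$.
Hence there are at most $2n$ classes of simple objects.
\end{proof}

Deligne's theorem \cite[Corollaire 0.7]{Del} says that every symmetric fusion category over $\C$ has a faithful linear symmetric monoidal functor to $\sVect$.
We fix such a functor
\[
\omega\colon\cS\to\sVect.
\]

\subsection{Parallel handles}\label{sec:handles}

The following language keeps track of spin structures, and we use it in all dimensions.
Let $N$ be a spin $d$-manifold without boundary.
A \emph{region} is a closed codimension zero submanifold $P\subset N$ with compact boundary.
Consider a region in $N\times[0,1]$ that restricts to $P_0$ and $P_1$ at the ends and is a product near them.
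Its frontier is a bordism from $\partial P_0$ to $\partial P_1$.
All these hypersurfaces get their spin structures from the outward normal, so isotopic regions give the same bordism.
If instead $N=\R^d$ and the regions agree with the lower half-space outside a compact set, we obtain objects and morphisms of $\cP$.

Let $\cG$ be the category whose objects are finite sets, and whose morphisms $I\to J$ are finite graphs with legs $I\sqcup J$, up to homotopy equivalence fixing the legs.
This is the oriented two-dimensional bordism category.
The one-point set is a commutative Frobenius algebra in $\cG$.
We write $\eta,\mu,\Delta,\tau$ for its unit, product, coproduct and counit.

Let $1\leq k\leq d-3$, and let $B$ be an open ball of dimension $d-k$.
Represent a finite set $I$ by a union $Q_I\subset B$ of disjoint closed balls.
Represent a graph $g$ by a regular neighbourhood $Q_g\subset B\times[0,1]$ of an embedded copy of it.
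Since $\dim B\geq3$, different choices of $Q_I$ are joined by an isotopy that is unique up to homotopy.
For the same reason, $Q_g$ is unique up to isotopy.

A \emph{$k$-handle} on a region $P$ is an embedded $D^k\times B\subset N$ that meets $P$ exactly in $S^{k-1}\times B\subset\partial P$.
Given one, form the regions
\[
P_I:=P\cup(D^k\times Q_I),\qquad (P\times[0,1])\cup(D^k\times Q_g).
\]
Thus $P_I$ is $P$ with $|I|$ parallel handles.
These regions define a functor
\begin{equation}\label{eq:F}
F\colon\cG\to\sVect,\qquad F(I)=Z(\partial P_I).
\end{equation}

The basic case is the \emph{trivial handle} on the lower half-space in $\R^d$.
Here $D^k$ is the upper unit hemisphere in $\R^k\times\R_{\geq0}$, and $B=\R_{>0}\times\R^{d-1-k}$ records the radius and the remaining coordinates.
Now $I\mapsto\partial P_I$ is a functor $\cG\to\cP$.
It is symmetric monoidal: since $d-1-k\geq2$, juxtapositions and symmetries in both categories can be realized by translations in $\R^{d-1-k}$.
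We obtain a commutative Frobenius algebra $L_k\in\cP$ with $\widehat{L_k}=S^k\times S^{d-1-k}$.

The graph $\tau\eta$ attaches a trivial $k$-handle to the region in $\R^d\times[0,1]$.
The graph $\mu\Delta$ differs from the identity by a trivial $1$-handle on $Q_{\id}$.
Its product with $D^k$ is a trivial $(k+1)$-handle.
On the frontier, these handles produce connected sums with $S^k\times S^{d-k}$ and $S^{k+1}\times S^{d-k-1}$ respectively.
Therefore, in $\cS$,
\begin{equation}\label{eq:scalars}
\tau\eta=\alpha_k,\qquad \mu\Delta=\alpha_{k+1}\id,\qquad \dim L_k=\tau\mu\Delta\eta=\alpha_k\alpha_{k+1}.
\end{equation}

The next proof uses the Hopf algebra carried by $1$-handles, an idea that goes back to Crane and Yetter \cite{CY} in dimension three.

\begin{lemma}\label{lem:alpha2}
We have $\alpha_2\neq0$.
\end{lemma}

\begin{proof}
Put $L=L_1$, and let $P_m$ be the half-space with $m$ trivial $1$-handles.
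Then $\partial P_m=L^{\otimes m}$, and $\pi_1P_m$ is free of rank $m$.
Every homomorphism $\pi_1P_m\to\pi_1P_n$ is induced by a spin embedding of $P_m$ in the interior of $P_n$ that translates the half-space downwards.
This embedding is unique up to isotopy, because the handles are lines.
Its complement is a morphism $L^{\otimes m}\to L^{\otimes n}$.

We obtain a symmetric monoidal functor to $\cP$ from the category of finitely generated free groups under free product.
The free group of rank one is a cogroup, so $L$ is a commutative Hopf algebra.
Its unit and product are $\eta$ and $\mu$.
Its coproduct is $\delta=\sigma\circ(\eta\otimes\id)$, where $\sigma$ comes from the automorphism $x\mapsto x$, $y\mapsto xy$.

Geometrically, $\sigma$ slides a foot of the second handle of $P_2$ over the first handle.
The morphism $\id\otimes\tau$ is the trace of the surgery on the belt sphere of the second handle.
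The slide preserves this sphere, and after the surgery it is isotopic to the identity of $\partial P_1$.
So $(\id\otimes\tau)\sigma=\id\otimes\tau$, and hence
\[
(\id\otimes\tau)\delta=\eta\tau.
\]

Thus $H=\omega(L)$ is a finite-dimensional commutative Hopf superalgebra.
The element $\tau\in H^*$ satisfies $a\tau=a(1)\tau$ for all $a\in H^*$, and $\tau(1)=\alpha_1\neq0$.
By Kostant's theorem, a finite-dimensional cocommutative Hopf superalgebra over $\C$ has the form $\Lambda U\rtimes\C[G]$.
Here $G$ is a finite group and $U$ is the purely odd space of primitive elements \cite[Theorem 3.3]{Kos}, \cite[Corollary 2.3.5]{AEG}.

Apply this to $H^*$.
Since $U\tau=0$, the element $\tau$ lies in $\Lambda^{\mathrm{top}}U\cdot\C[G]$.
If $U\neq0$, this forces $\tau(1)=0$.
So $U=0$, and $H$ is purely even and nonzero.
By \eqref{eq:scalars}, $\alpha_1\alpha_2=\sdim H>0$.
\end{proof}

\begin{proposition}\label{prop:etale}
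For $1\leq k\leq d-3$, the number $t_k:=\alpha_k\alpha_{k+1}$ is a positive integer.
The algebra $\omega(L_k)$ is the purely even algebra $\C^{t_k}$, and $\tau$ is $\alpha_k$ times the mean of the coordinates.
\end{proposition}

\begin{proof}
We use downward induction on $k$, with the hypothesis $\alpha_{k+1}\neq0$.
For $k=d-3$ this holds because $\alpha_{d-2}=\alpha_2$.

In the Frobenius superalgebra $H=\omega(L_k)$, the supertrace of multiplication by $a$ is
\[
\tau(a\cdot\mu\Delta(1))=\alpha_{k+1}\tau(a).
\]
So $\tau$ vanishes on the nilradical, which is therefore zero.
Hence $H=\C^t$ with $t=\sdim H=t_k$, and $\alpha_{k+1}\tau$ is the sum of the coordinates.

The hypersurface $\widehat{L_k}$ separates $S^d$ and $Z(S^d)\neq0$, so $\Hom_{\cS}(1,L_k)\neq0$.
Thus $t>0$.
In particular $\alpha_k\neq0$, and the induction continues.
\end{proof}

\begin{corollary}\label{cor:alpha}
For $0\leq k\leq d-2$ we have $\alpha_k\in c^{(-1)^k}\Q_{>0}$.
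If $d$ is odd, then $c$ is real.
\end{corollary}

\begin{proof}
The first claim follows from $\alpha_0\alpha_1=1$ and Proposition \ref{prop:etale}.
If $d$ is odd, then $\alpha_2=\alpha_{d-2}$ gives $c^2\in\Q_{>0}$.
\end{proof}

\begin{remark}
Homeomorphic closed oriented $4$-manifolds are stably diffeomorphic \cite{Gom}.
So Lemma \ref{lem:alpha2} implies that an oriented four-dimensional TQFT over $\C$ with semisimple $Z(S^3)$ cannot distinguish them.
Reutter \cite{Reu} proved this assuming that $Z(S^2\times S^1)$ is semisimple as well.
\end{remark}

Relations that hold for the trivial handle hold for every handle, once one parallel copy is present.

\begin{lemma}\label{lem:local}
Let $F$ be the functor \eqref{eq:F} of any $k$-handle, extended linearly.
Let $x$ be a linear combination of graphs $I\to J$ that acts by zero for the Frobenius algebra $\omega(L_k)$.
Then $F(x\sqcup\id_*)=0$, where $*$ is one extra point.
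\end{lemma}

\begin{proof}
Since $\omega$ is faithful, $x$ vanishes as a morphism $L_k^{\otimes I}\to L_k^{\otimes J}$ of $\cS$.
Choose a small half-ball $B'\subset B$ that meets the ball $Q_*$ exactly in its flat face $B''$.
Embed the graphs of $x$ in the interior of $B'$ times $[0,1]$.

The union $(S^{k-1}\times B')\cup(D^k\times B'')$ is a $(d-1)$-disk in $\partial P_*$, and $D^k\times B'$ is a trivial handle standing on this disk.
Hence $\partial P_{I\sqcup*}=\partial P_*\#\widehat{L_k^{\otimes I}}$.
The map $F(x\sqcup\id_*)$ is the image of $x$ under the functor of (L1) for $Y=\partial P_*$, so it vanishes.
\end{proof}

\section{Automatic positivity}\label{sec:positivity}

\subsection{The algebra of a manifold with boundary}

Let $W$ be a compact spin $(d-1)$-manifold, and let $W^+$ be $W$ with an open collar added.
Consider \emph{slabs} $W\times[a,b]$ as regions in $W^+\times\R$, and define
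\[
A(W):=Z(\partial(W\times[-1,1])).
\]
Filling the gap between two slabs defines an associative product on $A(W)$.
Creating a slab defines its unit, and deleting a slab defines a functional $\lambda_W\colon A(W)\to\C$.
These maps are even.
We forget the grading and treat $A(W)$ as an ordinary algebra.
Since $j$ is monoidal and natural, it acts on $A(W)$ as an algebra involution.

\begin{lemma}\label{lem:nakayama}
The pairing $(a,b)\mapsto\lambda_W(ab)$ is perfect, and
\[
\lambda_W(ab)=\lambda_W(j(b)a).
\]
\end{lemma}

\begin{proof}
The number $\lambda_W(ab)$ is computed by $\partial(W\times D^2)$, with $a$ and $b$ inserted at two holes of the form $W\times\text{arc}$ in $W\times\partial D^2$.
The manifold $\partial(W\times D^2)$ is the double of a slab, and the holes are shrunken copies of its two halves.
Their complement is a cylinder, so the pairing is perfect.

Now carry the second arc around $\partial D^2$ until it precedes the first.
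The spin structure of this circle bounds, so the move applies the spin flip to $b$.
Exchanging the two inputs contributes $(-1)^{|a||b|}$, which equals $(-1)^{|b|}$ whenever $\lambda_W(ab)\neq0$.
\end{proof}

\begin{definition}
Let $\kappa\in\C^\times$.
A finite-dimensional algebra $A$ with a functional $\lambda$ is \emph{$\kappa$-positive} if it is semisimple and
\[
\lambda=\sum_V r_V\tr_V\qquad\text{with all } r_V\in\kappa\R_{>0}.
\]
Here $V$ runs over the simple modules, and $\tr_V$ is the ordinary trace on $V$.
\end{definition}

For such an algebra, $\lambda$ is a trace and $\lambda(p)\in\kappa\R_{>0}$ for every nonzero idempotent $p$.
The source of positivity in our argument is the following fact about finite group actions.

\begin{lemma}\label{lem:galois}
Let a finite group $G$ act on a finite-dimensional algebra $\widetilde A$, and let $\Av\colon\widetilde A\to A_0:=\widetilde A^G$ be the average.
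Suppose $(A_0,\lambda_0)$ is $\kappa$-positive.
Let $A_1\subset\widetilde A$ be a subalgebra containing $A_0$, and put $\lambda_1:=\lambda_0\circ\Av|_{A_1}$.
Assume that $\lambda_1(ab)$ is a perfect pairing, and that $\lambda_1(ab)=\lambda_1(j(b)a)$ for an involution $j$ of $A_1$.
Then $(A_1,\lambda_1)$ is $\kappa$-positive.
\end{lemma}

\begin{proof}
The radical $J$ of $\widetilde A$ is $G$-stable.
So $\Av(J)$ lies in the nilpotent ideal $J\cap A_0$ of $A_0$, which is zero.
Then $J\cap A_1$ is an ideal of $A_1$ on which $\lambda_1$ vanishes, so it is zero too.
Dividing by $J$, we may assume that $\widetilde A$ is semisimple.

Let $\Tr$ be the trace of the regular representation of $\widetilde A$.
It is nondegenerate and $G$-invariant.
Hence $\lambda_0(\Av(a))=\Tr(ua)$ for a unique $u\in\widetilde A$, and $u$ lies in $A_0$.
On $A_0$ we have $\Tr=\sum n_V\tr_V$ with integers $n_V>0$.
Comparing with $\lambda_0=\sum r_V\tr_V$ gives
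\[
u=\sum_V (r_V/n_V)\,e_V,
\]
where the $e_V$ are the central primitive idempotents of $A_0$.
So $u$ is diagonalizable, with spectrum in $\kappa\R_{>0}$.

The functional $\lambda_1(a)=\Tr(ua)$ vanishes on the radical of $A_1$, so $A_1$ is semisimple.
Moreover $\lambda_1(ab)=\lambda_1(u^{-1}bu\,a)$, so $j(b)=u^{-1}bu$.
Since $j^2=\id$, the element $u^2$ is central in $A_1$.
Distinct points of a ray have distinct squares, so $u$ is a polynomial in $u^2$ and is also central in $A_1$.
Finally, $\Tr|_{A_1}$ is a combination of the irreducible characters of $A_1$ with positive integer coefficients.
The claim follows.
\end{proof}

\subsection{Attaching a handle}

\begin{proposition}\label{prop:handle}
Let $W'$ be obtained from $W$ by attaching a handle of index $k$, where $k=0$ or $1\leq k\leq d-3$.
If $A(W)$ is $\kappa$-positive, then $A(W')$ is $\kappa\alpha_k$-positive.
\end{proposition}

\begin{proof}
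If $k=0$, then $A(W')=A(W)\otimes R=A(W)$ and $\lambda_{W'}=c\lambda_W$.
So let $k\geq1$ and $t=t_k$.

In $W'^+\times\R$, the region $P=W\times[-1,1]$ has the $k$-handle $D^k\times B$, where $B$ is the interior of $D^{d-1-k}\times[-1,1]$.
The functor \eqref{eq:F} of this handle has $F(\emptyset)=A(W)$ and $F(*)=A(W')$.
Stacking $P_I$ and $P_J$ along $\R$ and filling the gap between the two copies of $P$ gives products
\[
F(I)\otimes F(J)\to F(I\sqcup J).
\]
They are associative and natural for graphs.
After forgetting gradings, $F\colon\cG\to\Vect$ is thus a lax monoidal functor.
The algebra structure of $A(W')$ is the one induced by $\mu$ and $\eta$, and $\lambda_{W'}=\lambda_W\circ F(\tau)$.

Define a natural endomorphism $e$ of $F$ by
\[
e_I:=\alpha_k^{-1}F(\id_I\sqcup\,\tau\eta).
\]
By \eqref{eq:scalars} and Lemma \ref{lem:local}, $e_I=\id$ whenever $I\neq\emptyset$.
The identity $\tau\eta\sqcup\tau\eta=\tau\circ(\id_*\sqcup\,\tau\eta)\circ\eta$ then shows that $e_\emptyset$ is idempotent.
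Naturality of the products gives $e(ab)=e(a)b=a\,e(b)$.
So the image $F'$ of $e$ is again lax monoidal, and $F'(*)=A(W')$.
The algebra $A_0:=F'(\emptyset)$ is a direct factor of $A(W)$, so it is $\kappa$-positive for the restriction $\lambda_0$ of $\lambda_W$.

Let $x\colon I\to J$ be a linear combination of graphs that acts by zero for $\omega(L_k)=\C^t$.
By Lemma \ref{lem:local},
\[
\alpha_k\,e_JF(x)=F(x\sqcup\tau\eta)=F(\id_J\sqcup\,\tau)\,F(x\sqcup\id_*)\,F(\id_I\sqcup\,\eta)=0.
\]
Therefore $F'$ factors through the linear span of the image of
\[
\cG\to\Rep(S_t),\qquad I\mapsto(\C^t)^{\otimes I}.
\]
This span contains all $S_t$-equivariant maps between tensor powers, because an $S_t$-orbit of tuples is determined by which entries coincide.
The regular representation is a summand of $(\C^t)^{\otimes t}$.
So $F'$ extends, by additive and idempotent completion, to a linear lax monoidal functor on $\Rep(S_t)$.

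Let $\mathcal O$ be the algebra of functions on $S_t$, regarded as an algebra in $\Rep(S_t)$ by left translation.
Right translation makes $S_t$ act on the algebra $\widetilde A:=F'(\mathcal O)$.
The invariants of $S_t$ and $S_{t-1}$ in $\mathcal O$ are $\C$ and $\C^t$.
Since $F'$ is linear, we get
\[
\widetilde A^{S_t}=A_0,\qquad \widetilde A^{S_{t-1}}=A(W').
\]
By Proposition \ref{prop:etale}, $\tau$ is $\alpha_k$ times the average.
Hence $\lambda_{W'}=\alpha_k\,\lambda_0\circ\Av$.
Lemmas \ref{lem:nakayama} and \ref{lem:galois} finish the proof.
\end{proof}

\begin{corollary}\label{cor:positive}
Suppose that $W$ is built from handles of index at most $\max(0,d-3)$.
Then $A(W)$ is $c^{\chi(W)}$-positive.
\end{corollary}

\begin{proof}
Start from the $1$-positive algebra $A(\emptyset)=\C$, and apply Proposition \ref{prop:handle} to each handle.
We have $\alpha_0=c$, and the other $\alpha_k$ are given by Corollary \ref{cor:alpha}.
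\end{proof}

\subsection{The spin-statistics theorem}

\begin{theorem}[Main Theorem]\label{th:main}
Let $Z$ be a simple TQFT of dimension $d\neq 3$.
If $d$ is even, then $j=\id$.
If $d$ is odd, then $Z(S^d)$ is a nonzero real number and $j_Y=\sgn(Z(S^d))^{\chi(Y)}\id$ for all $Y$.
\end{theorem}

\begin{proof}
We first cut $Y$ into two pieces $W$ and $W'$ to which Corollary \ref{cor:positive} applies.
If $d=2$, take both to be unions of intervals.
If $d\geq4$, let $W$ be the union of the handles of index at most $d-3$ in a handle decomposition of $Y$ ordered by index.
The closure $W'$ of the complement is built from the dual handles, which have index at most $1\leq d-3$.

Next we organize $Z(Y)$ as a bimodule.
A word in the letters $\emptyset,W,Y$ will denote the region in $Y\times\R$ that equals these submanifolds over successive intervals of $\R$, the first and last being unbounded.
For $P,Q\in\{\emptyset,Y\}$ put
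\[
\cA(P,Q):=Z(\partial(PWQ)).
\]
Define products $\cA(P,Q)\otimes\cA(Q,Q')\to\cA(P,Q')$ by the move from $PWQWQ'$ to $PWQ'$ that replaces the middle letter by $W$.
This move fills in a slab of $W$ if $Q=\emptyset$, and deletes a slab of $W'$ if $Q=Y$.
Moves over disjoint intervals commute, so the products are associative.

We have $\cA(\emptyset,\emptyset)=A(W)$, with functional $\lambda:=\lambda_W$.
The region $YWY$ is the complement of a slab of $W'$.
Passing to complements reverses all outward normals, which amounts to reversing the ambient spin structure.
So $\cA(Y,Y)$ is the algebra of $W'$ with its reversed spin structure, and its functional $\lambda'$ fills in the slab.
By Corollary \ref{cor:positive}, these two algebras are $c^{\chi(W)}$-positive and $c^{\chi(W')}$-positive.
In particular $\lambda$ and $\lambda'$ are traces, so $j$ is the identity on both algebras by Lemma \ref{lem:nakayama}.
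Finally, $\cA(Y,\emptyset)=Z(Y)$.

We claim that for $v\in\cA(Y,\emptyset)$ and $w\in\cA(\emptyset,Y)$,
\begin{equation}\label{eq:twocaps}
\lambda(wv)=\lambda'(j(v)w),
\end{equation}
and that this pairing is perfect.
Up to isotopy, $\lambda(wv)$ deletes a slab of $Y$, and $\lambda'(vw)$ fills the gap between two copies of $Y$.
Both bordisms are products of $Y$ with an arc in $\R\times[0,1]$, so both pairings are perfect.

To compare the two arcs, close them up with the arc that creates a slab.
The first gives the boundary of a disk.
The second is an evaluation for this coevaluation, by the planar zigzag isotopy.
After exchanging its inputs, it therefore closes up to the trace of the identity, which is $S^1_{per}$.
So the two arcs carry different spin structures relative to their ends, and they differ by a spin flip.
Together with the Koszul sign of the exchange, this proves \eqref{eq:twocaps}.

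Now let $s=\pm1$ be an eigenvalue of $j_Y$.
The involution $j_Y$ commutes with the actions of both algebras.
So we can find primitive idempotents $p\in\cA(\emptyset,\emptyset)$ and $p'\in\cA(Y,Y)$, and a vector $v=p'vp\neq0$ with $j(v)=sv$.
Choose $w$ with $\lambda(wv)\neq0$.
Replacing $w$ by $pwp'$ does not change this number.
Then $wv=\nu p$ and $vw=\nu'p'$ for scalars $\nu\neq0$ and $\nu'$.
Computing $vwv$ in two ways gives $\nu=\nu'$.
So \eqref{eq:twocaps} reads $\lambda(p)=s\lambda'(p')$, and therefore
\[
s\in c^{\chi(W)-\chi(W')}\,\R_{>0}.
\]

If $d$ is even, then $W$ and $W'$ are odd-dimensional with the same boundary.
Hence $\chi(W)=\chi(W')$ and $s=1$.
If $d$ is odd, then $c$ is real by Corollary \ref{cor:alpha}.
In this case $\chi(\partial W)=0$, so $\chi(Y)=\chi(W)+\chi(W')$ and $s=\sgn(c)^{\chi(Y)}$.
\end{proof}

\begin{corollary}\label{cor:spinstat}
Let $Z$ be a TQFT of dimension $d\neq3$ whose algebra of local operators is semisimple.
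If $d\not\equiv1\bmod 8$, then $Z$ is $B\Z/2$-equivariant.
If $d\equiv 1\bmod 8$, the same holds provided that $Z_i(S^d)>0$ for every simple summand $Z_i$.
\end{corollary}

\begin{proof}
Since $j$ is monoidal, it suffices to consider connected $Y$.
By Lemma \ref{lem:decomp} we may then assume that $Z$ is simple.
A closed spin manifold has even Euler characteristic unless its dimension is divisible by $8$ \cite{Hoe}.
Now apply Theorem \ref{th:main}.
\end{proof}

\begin{example}\label{ex:unitary}
Let $Z\colon\Bord_d^{\Spin}\to\sHilb$ be a unitary TQFT in the sense of \cite{Ste}.
The dagger of the pair of pants is the reversed pair of pants, up to spin flips on the boundary spheres, and these act trivially.
So the adjoint of the product $m\colon R\otimes R\to R$ is the coproduct.
The operator $mm^\dagger$ is multiplication by the handle element $h\in R$.
It is positive definite because $m$ is surjective.

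The supertrace of multiplication by $a$ is the counit applied to $ha$.
As $h$ is invertible, $R$ has no nilpotent ideals and is semisimple.
The eigenvalues of $h$ are the numbers $1/Z_i(S^d)$, so these are positive.
Thus Corollary \ref{cor:spinstat} applies to every unitary TQFT of dimension $d\neq1,3$.
\end{example}

\begin{example}\label{ex:kervaire}
For $d=8m+1$ there is an invertible TQFT $K$ with partition function $K(M)=(-1)^{\sum_i b_{2i}(M)}$, the Kervaire theory; see \cite[Example 6.15]{Fre} and \cite{HSV}.
It has $K(S^d)=-1$.
So it violates the spin-statistics connection on $(\mathbb{HP}^2)^m$, whose Euler characteristic is $3^m$.
By Theorem \ref{th:main}, this accounts for every violation: if $Z$ is simple and $m\geq1$, then $Z$ or $Z\otimes K$ is $B\Z/2$-equivariant.
\end{example}

\begin{remark}\label{rem:three}
In dimension one, any super vector space with any even involution defines a TQFT, so there is no analogue of Theorem \ref{th:main}.
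In dimension three we have neither a proof nor a counterexample.
Our method fails there because lines and parallel $1$-handles can braid.
We expect this case to be closely tied to the open problem of whether every fusion category is spherical; compare \cite[Conjecture 2.8]{ENO}.
We do not prove an implication in either direction.
\end{remark}

\appendix

\section{Theories with nilpotent local operators}

The following construction is inspired by the three-dimensional theory of Frohman and Nicas \cite{FN}, whose state spaces are exterior algebras on first homology.
An extra factor corrects for torsion in higher dimensions.

\begin{theorem}\label{th:example}
In every dimension there is a TQFT for which $\theta=\id$ and the state space of every nonempty manifold has a nonzero odd part.
\end{theorem}

\begin{proof}
For a finitely generated abelian group $A$, put $T(A):=\Hom(A,\C/\Z[i])$.
This is a compact complex Lie group, and $T$ is an exact contravariant functor.
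If $A$ is finite, then $|T(A)|=|A|^2$.
Write $H_*$ for total integral homology, and define
\[
Z(Y):=H^*(T(H_*Y);\C)\otimes\C[\Tors H_*Y]^{\otimes2},
\]
graded by the cohomological degree of the first factor.

A bordism $M\colon Y_0\to Y_1$ gives maps $r_i\colon T(H_*M)\to T(H_*Y_i)$.
Let $G(M):=(r_1)_!\,r_0^*$, which is even because the manifolds involved are complex.
Let $E(M)$ be the matrix, indexed by torsion classes $y_i\in H_*Y_i$, whose entry is $1$ if $y_0$ and $y_1$ have the same image in $H_*M$, and $0$ otherwise.
Put
\[
Z(M):=G(M)\otimes E(M)^{\otimes2}.
\]
Cylinders act as identities.
The K\"unneth formula gives compatibility with disjoint unions and their symmetry.
It remains to check composition.

Let $M=M_2\circ M_1$, glued along $Y$.
Let $K$ and $C$ be the kernel and cokernel of the Mayer--Vietoris map $H_*Y\to H_*M_1\oplus H_*M_2$.
There is an exact sequence
\[
0\to C\to H_*M\to K\to0,
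\]
and the homology of $\partial M$ maps into $C$.
So $r_0$ and $r_1$ factor through a surjection $T(H_*M)\to T(C)$ with kernel $T(K)$.
The group $T(C)$ is the fibre product of the two maps $T(H_*M_i)\to T(H_*Y)$, and the cokernel of their difference is $T(K)$.

Suppose first that $K$ is finite.
Then the two maps are transverse, and base change gives
\[
G(M)=|K|^2\,G(M_2)G(M_1).
\]
Two torsion classes on the ends of $M$ have the same image in $H_*M$ exactly when some $y\in H_*Y$ matches the first in $M_1$ and the second in $M_2$.
In that case the possible $y$ form a coset of $K$, and they are torsion.
Hence $E(M_2)E(M_1)=|K|\,E(M)$.
Together these identities give $Z(M)=Z(M_2)Z(M_1)$.

Now suppose that $K$ is infinite.
Then $G(M)=0$, because pulling back and pushing forward along a bundle with fibres of positive dimension gives zero.
Translate one of the two maps to $T(H_*Y)$ by a generic element of the identity component.
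This does not change its effect on cohomology, and it makes the two images disjoint.
So $G(M_2)G(M_1)=0$ as well.

Thus $Z$ is a TQFT.
It does not depend on spin structures, so $\theta=\id$.
If $Y$ is nonempty, then $H_0Y$ has positive rank.
Hence $T(H_*Y)$ has nonzero first cohomology, and $Z(Y)$ has a nonzero odd part.
\end{proof}

\end{document}
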